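\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\BA{{\mathbf A}}
\newcommand\BB{{\mathbf B}}
\newcommand\BG{{\mathbf G}}
\newcommand\BH{{\mathbf H}}
\newcommand\BI{{\mathbf I}}
\newcommand\BJ{{\mathbf J}}
\newcommand\BM{{\mathbf M}}
\newcommand\BN{{\mathbf N}}
\newcommand\BQ{{\mathbf Q}}
\newcommand\BR{{\mathbf R}}
\newcommand\BX{{\mathbf X}}
\newcommand\BY{{\mathbf Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Approximate eigenvectors and universality]{On approximate eigenvectors and the circular law for random block matrices}
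\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and O'Rourke showed that the circular law holds almost surely for matrices made of iid $d\times d$ blocks whose entries are uncorrelated but possibly dependent. We give a short elementary proof, which needs only two moments and allows perturbations of rank $o(n)$. In place of inverse Littlewood-Offord theory, it uses the linear independence of eigenvectors with distinct eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $\BM$ be an $N\times N$ complex matrix with eigenvalues $\lambda_1(\BM),\dots,\lambda_N(\BM)$ and singular values $\sigma_1(\BM)\ge\dots\ge\sigma_N(\BM)$. Its \emph{empirical spectral measure} and its \emph{Hilbert-Schmidt norm} are
$$ \mu_{\BM}:=\frac1N\sum_{j=1}^N\delta_{\lambda_j(\BM)},\qquad \|\BM\|_2:=\sqrt{\tr \BM\BM^*}. $$
The \emph{circular law} $\mu_{\mathrm{circ}}$ is normalized area measure on the unit disk. Mehta \cite{M} obtained it as the limit of the expected spectral measure of a Gaussian matrix, starting from Ginibre's formula for the eigenvalue density. The almost sure version is due to Silverstein; see \cite[Section 3]{BC}.

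\begin{theorem}[Gaussian case]\label{thm:ginibre}
Let $\BG^{(N)}$ be the upper left $N\times N$ corner of an infinite array of iid standard complex Gaussian variables. Then almost surely $\mu_{\BG^{(N)}/\sqrt N}$ converges weakly to $\mu_{\mathrm{circ}}$.
\end{theorem}

This is the only result about random matrices that we use without proof.

For other distributions one follows Girko \cite{G} and recovers $\mu_\BM$ from the function $z\mapsto\log|\det(\BM-z\BI)|$, which can be read off from the singular values of $\BM-z\BI$. After work of Bai \cite{B}, G\"otze and Tikhomirov \cite{GT}, Pan and Zhou \cite{PZ} and others, Tao and Vu \cite{TV1,TV2} proved almost sure convergence for all iid entries of mean zero and variance one.

The hard part is to bound the least singular value from below with a failure probability that is summable in the dimension. Tao and Vu did this with inverse Littlewood-Offord theorems, which describe the arithmetic structure behind a concentrated random sum. Jain \cite{J} simplified this step, using a counting version of the inverse problem together with Fourier estimates. Sah, Sahasrabudhe and Sawhney \cite{SSS} gave a proof of the sparse circular law that needs no arithmetic structure and yields convergence in probability. The recent second-moment method of Han and Song \cite{HS} gives almost sure convergence under a regularity assumption that excludes atoms.

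\section{The circular law for random block matrices}

In this note we treat matrices whose entries are independent only from one block to another. The law of a block may be discrete.

\subsection{Random block matrices}
The following ensemble was studied by Nguyen and O'Rourke \cite{NO} in response to a question of Tao.

\begin{definition}[Condition {\bf C0}]
Fix $d\ge1$, and let $\xi=(\xi_{st})_{s,t=1}^d$ be a complex random matrix with
\begin{equation}\label{eq:cov}
\E\xi_{st}=0,\qquad \E\,\xi_{st}\overline{\xi_{uv}}=\tfrac1d\,\delta_{su}\delta_{tv}.
\end{equation}
Let $x_{ij}$, $i,j\ge1$, be iid copies of $\xi$. The $dn\times dn$ matrices $\BX_n:=(x_{ij})_{i,j=1}^n$ are then said to satisfy condition {\bf C0}.
\end{definition}

In \cite{NO} the same entries are displayed as a $d\times d$ array of $n\times n$ matrices. The two arrangements are conjugate by a permutation matrix, so the choice does not affect the theorem below. A basic example is the complex form of a random quaternion,
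$$ \xi=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}, $$
where $a,b$ are iid with $\E a=\E a^2=0$ and $\E|a|^2=1/2$. Here either row of a block determines the other.

\begin{theorem}[Universality for random block matrices]\label{thm:main}
Let $\BX_n$ satisfy condition {\bf C0}, and let $\BN_n$ be deterministic $dn\times dn$ matrices with $\rank\BN_n=o(n)$ and $\|\BN_n\|_2=O(n)$. Then almost surely the empirical spectral measure of $\frac1{\sqrt n}(\BX_n+\BN_n)$ converges weakly to $\mu_{\mathrm{circ}}$.
\end{theorem}

The main theorem of \cite{NO} is this statement for $d\ge2$, under the further hypotheses that $\E|\xi_{st}|^{2+\eta}<\infty$ and $\rank\BN_n=O(n^{1-\varepsilon})$ for some $\eta,\varepsilon>0$. The case $d=1$ is the circular law of \cite{TV2}.

\subsection{Least singular value bound}
In \cite{NO} the least singular value is bounded polynomially at every fixed shift, by means of inverse theorems for multilinear forms and for sums of random operators. We neither use nor recover that bound. Girko's method only involves almost every shift, and the following averaged estimate is enough.

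\begin{theorem}[Least singular value at a random shift]\label{thm:lsv}
Let $\BX_n$ satisfy condition {\bf C0}, and let $\theta$ be uniform on $[0,1)$ and independent of $\BX_n$. For each $\alpha>0$ there are $c,n_0>0$, depending only on $\alpha$ and the law of $\xi$, such that
$$ \P\left(\sigma_{dn}(\BX_n+\BM-\theta\BI)\le e^{-\log^5n}\right)\le e^{-c\log^2n} $$
for all $n\ge n_0$ and all deterministic $\BM$ with $\|\BM\|\le n^\alpha$.
\end{theorem}

The idea is as follows. A matrix that is nearly singular at $k$ separated shifts has $k$ approximate eigenvectors, and these are automatically linearly independent. We show that if near singularity is likely, then the change made by resampling part of a block row must often nearly annihilate all of them. But $k$ independent linear conditions hold with probability at most $e^{-ck}$, whatever their coefficients are. So we need no information on the arithmetic structure or the delocalization of any vector. We have not seen this use of several shifts elsewhere.

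The closest argument we know for dependent blocks, apart from \cite{NO}, is that of Han \cite{H} for tensor pencils. It too compares a determinant with its derivatives, written as traces against the inverse, but it assumes bounded densities. The sources of the other ingredients are given where they appear.

\subsection{Overview}
Section \ref{sec:anti} collects the elementary tools. Section \ref{sec:approach} reduces Theorem \ref{thm:lsv} to two steps, which are carried out in Sections \ref{sec:step1} and \ref{sec:step2}. Theorem \ref{thm:main} is deduced in Section \ref{sec:univ} by comparison with the Gaussian case.

\subsection{Notation}
We put $N:=dn$ and $[L]:=\{1,\dots,L\}$. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator norm of a matrix. Matrices of a given size form a Euclidean space under $\langle\BA,\BB\rangle:=\tr\BA\BB^*$. We abbreviate $\BA-z\BI$ to $\BA-z$. Let $\BJ_i$ be the $N\times d$ matrix whose $i$-th block is $\BI_d$ and whose other blocks vanish, so that $\BJ_i^*\BA$ is the $i$-th \emph{block row} of $\BA$. Constants may always depend on $d$ and the law of $\xi$.

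\section{Anti-concentration for projections and determinants}\label{sec:anti}

\subsection{Projections}
Let $0<q<1$. We call a random vector $x$ in a complex Euclidean space \emph{$q$-spread} if
$$ \E\exp\left(-|\langle x,u\rangle-a|^2\right)\le q\qquad\text{whenever }\|u\|\ge1,\ a\in\C. $$

\begin{lemma}\label{lem:spread}
If $\xi$ satisfies \eqref{eq:cov}, then $\xi$ is $q$-spread for some $q<1$. So is the row vector $y^*\xi$, with the same $q$, for every unit vector $y\in\C^d$.
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. Since $|s-a|^2+|s'-a|^2\ge|s-s'|^2/2$,
$$ \left(\E e^{-|\langle\xi,u\rangle-a|^2}\right)^2\le\E e^{-|\langle\xi-\xi',u\rangle|^2/2}. $$
The right side is continuous in $u$ and non-increasing along rays. It is less than $1$ for $u\ne0$, because $\langle\xi,u\rangle$ has variance $\|u\|_2^2/d$. Let $q^2$ be its maximum on the unit sphere. The second assertion follows from $\langle y^*\xi,w\rangle=\langle\xi,yw\rangle$ and $\|yw\|_2=\|w\|$.
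\end{proof}

\begin{fact}\label{fact:coord}
Let $V\subset\C^m$ be a subspace of dimension $r\ge1$. There are a unit vector $w\in V$ and a coordinate vector $e$ such that $|\langle w,e\rangle|\ge\sqrt{r/m}$ and $w$ is orthogonal to $V\cap e^\perp$.
\end{fact}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V$. As $\sum_e\|\Pi e\|^2=r$, some $e$ has $\|\Pi e\|^2\ge r/m$. Take $w=\Pi e/\|\Pi e\|$.
\end{proof}

Odlyzko \cite{O} observed that a subspace of codimension $r$ contains at most a fraction $2^{-r}$ of the discrete cube. The following quantitative form is our only small ball estimate.

\begin{lemma}\label{lem:proj}
Let $x=(x_1,\dots,x_n)\in(\C^D)^n$ have independent $q$-spread components. There is $c=c(q,D)>0$ such that, for every $a\in(\C^D)^n$ and every orthogonal projection $\Pi$ of rank at least $r\ge1$,
$$ \P\left(\|\Pi(x-a)\|\le cr/\sqrt n\right)\le e^{-cr}. $$
\end{lemma}

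\begin{proof}
Put $m:=\lceil r/(2D)\rceil$ and $\gamma:=\sqrt{r/(2Dn)}$, and let $V_1$ be the range of $\Pi$. For $l=1,\dots,m$, apply Fact \ref{fact:coord} to $V_l$. This gives a unit vector $w_l\in V_l$ and a coordinate, which lies in some component $j_l\in[n]$. Let $V_{l+1}$ consist of the vectors in $V_l$ whose $j_l$-th component vanishes. For $l\le m$ we have $\dim V_l\ge r-(l-1)D>r/2$. Hence the $w_l$ are orthonormal, the $j_l$-th component of $w_l$ has norm at least $\gamma$, and the $j_l$-th components of $w_{l+1},\dots,w_m$ vanish. Therefore
$$ \E e^{-\|\Pi(x-a)\|^2/\gamma^2}\le\E\prod_{l=1}^m e^{-|\langle x-a,w_l/\gamma\rangle|^2}\le q^m. $$
For the last inequality, integrate first over $x_{j_1}$, which occurs only in the first factor, then over $x_{j_2}$, and so on. By Markov's inequality the probability in question is at most $e^{2Dc^2r}q^{r/(2D)}$, which is at most $e^{-cr}$ if $c$ is small.
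\end{proof}

\subsection{Determinants}
A determinant has degree up to $d$ in a block row. The next two lemmas will let us replace it by its linear part. The first is the decoupling inequality of Costello, Tao and Vu \cite{CTV}, a version of which is also used in \cite{NO}.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $Z=(Z_1,\dots,Z_L)$ have independent components, and let $Z'$ be an independent copy. For $S\subset[L]$, form $Z^S$ from $Z$ by substituting $Z_l'$ for $Z_l$ whenever $l\in S$. Then, for every measurable set $\mathcal E$,
$$ \P\left(Z^S\in\mathcal E\text{ for all }S\subset[L]\right)\ge\P(Z\in\mathcal E)^{2^L}. $$
\end{lemma}

\begin{proof}
Let $\mathcal E_l$ be the event that $Z^S\in\mathcal E$ for all $S\subset[l]$. Given all variables other than $Z_l$ and $Z_l'$, it is the intersection of $\mathcal E_{l-1}$ with an independent event of the same conditional probability. So $\P(\mathcal E_l)\ge\P(\mathcal E_{l-1})^2$ by Cauchy-Schwarz.
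\end{proof}

The second lemma is deterministic. Its proof extracts disjoint bases from a list of vectors, a device familiar from multidimensional Littlewood-Offord problems; compare the work of Grebennikov and Kwan \cite{GK} on polynomials in boundedly many linear forms.

\begin{lemma}[Linearization]\label{lem:cube}
There are $L,C_0\ge1$, depending only on $d$, such that all $d\times d$ matrices $\BY_1,\dots,\BY_L$ satisfy
$$ \min_{l\in[L]}|\tr\BY_l|\le C_0\max_{S\subset[L]}\Big|\det\Big(\BI_d+\sum_{l\in S}\BY_l\Big)\Big|. $$
\end{lemma}

\begin{proof}
Denote the maximum by $M$. Let $\mathcal P$ be the space of polynomials of degree at most $d$ in the entries of a $d\times d$ matrix. It contains $f(\BY):=\det(\BI_d+\BY)$. The difference operators
$$ (T_lg)(\BY):=g(\BY+\BY_l)-g(\BY) $$
on $\mathcal P$ lie in a vector space of dimension $s:=(\dim\mathcal P)^2$. Take $L:=ds+1$.

Any finite family in this space has a subfamily of size at most $s$ of which every member is a linear combination with coefficients of modulus at most $1$. Indeed, choose from the family a basis of its span with maximal volume, and use Cramer's rule. Remove such a subfamily $K_1$ from $(T_l)_{l\in[L]}$, then such a subfamily $K_2$ from what remains, and so on up to $K_d$. Some $T_l$ is left over, and it is a combination of this kind of each of $K_1,\dots,K_d$.

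Let $1\le m\le d$, and expand the $h$-th factor of $T_l^m$ in terms of $K_h$. This gives at most $s^m$ products $T_{j_1}\cdots T_{j_m}$ with \emph{distinct} indices. For each of them, $(T_{j_1}\cdots T_{j_m}f)(0)$ is a signed sum of $2^m$ of the determinants in the statement. Thus $|(T_l^mf)(0)|\le(2s)^mM$. Now differentiate Newton's formula $f(t\BY_l)=\sum_{m=0}^d\binom tm(T_l^mf)(0)$ at $t=0$:
\[ |\tr\BY_l|=\Big|\sum_{m=1}^d\frac{(-1)^{m-1}}m(T_l^mf)(0)\Big|\le d(2s)^dM. \qedhere \]
\end{proof}

\section{Invertibility of block matrices: the approach to Theorem \ref{thm:lsv}}\label{sec:approach}

We bound the inverse one block column at a time. Fix $i\in[n]$. If $\BA$ is an $N\times N$ matrix and $\theta$ is not one of its eigenvalues, put
$$ \BH(\BA,\theta):=(\BA-\theta)^{-1}\BJ_i. $$
For $\tau>0$ and a $d\times N$ matrix $\Delta$, let $\Omega_\tau(\BA,\Delta)$ be the set of $\theta\in[0,1)$ for which $\BH=\BH(\BA,\theta)$ is defined and
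\begin{equation}\label{eq:Omega}
1\le\tau\|\BH\|_2,\qquad|\tr(\Delta\BH)|\le\tau\|\BH\|_2.
\end{equation}

The first step shows that if $\BH$ is often large, then it often satisfies a random linear condition as well. Here $L$ and $C_0$ are the constants of Lemma \ref{lem:cube}.

\begin{theorem}[Step 1]\label{thm:step1}
Let $\BA=\BX_n+\BM$ and $\theta$ be as in Theorem \ref{thm:lsv}. Let $\Delta$ be the block row with blocks $\beta_j(x_j'-x_{ij})$, $j\in[n]$, where the $x_j'$ are copies of $\xi$ and the $\beta_j\in\{0,1\}$ have mean $1/L$, all independent of each other and of $(\BA,\theta)$. Then for every $\tau>0$,
$$ \P\big(\|\BH(\BA,\theta)\|_2\ge C_0/\tau\big)^{2^L}\le2^LL\;\P\big(\theta\in\Omega_\tau(\BA,\Delta)\big). $$
\end{theorem}

The second step shows that the latter event is rare. It uses no randomness in $\BA$.

\begin{theorem}[Step 2]\label{thm:step2}
Let $\Delta$ be a block row with $n$ independent $q$-spread blocks. There are $c,k_0>0$, depending only on $q$ and $d$, with the following property. If $\BA$ is deterministic, $k\ge k_0$ is an integer with $\max(n,\|\BA\|+1)\le2^k$, and $\tau=e^{-3k^2}$, then the Lebesgue measure of $\Omega_\tau(\BA,\Delta)$ satisfies
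$$ \E\,|\Omega_\tau(\BA,\Delta)|\le5N2^{-k}+e^{-ck}. $$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
Take $k:=\lceil\log^2n\rceil$ and $\tau:=e^{-3k^2}$. Since $\E\|\BX_n\|_2^2=dn^2$, Markov's inequality gives $\|\BA\|+1\le2^k$ outside an event of probability $n^{O_\alpha(1)}2^{-k}$. Conditionally on $\BA$, the blocks of the row $\Delta$ in Theorem \ref{thm:step1} are independent and $(1-\frac{1-q}L)$-spread, with $q$ from Lemma \ref{lem:spread}. The two steps therefore give
$$ \P\big(\|(\BA-\theta)^{-1}\BJ_i\|_2\ge C_0/\tau\big)\le e^{-c'k} $$
for some $c'>0$ and all large $n$. Note that $\BA-\theta$ is almost surely invertible. By a union bound over $i$, with probability at least $1-ne^{-c'k}$ we have
$$ \|(\BA-\theta)^{-1}\|\le C_0\sqrt n\,e^{3k^2}. $$
This is less than $e^{\log^5n}$ for large $n$.
\end{proof}

\section{Invertibility of block matrices: proof of Theorem \ref{thm:step1}}\label{sec:step1}

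Write $\BH:=\BH(\BA,\theta)$ and $p:=\P(\|\BH\|_2\ge C_0/\tau)$. Give each $j\in[n]$ an independent uniform color in $[L]$. Let $\Delta_l$ be the block row whose $j$-th block is $x_j'-x_{ij}$ if $j$ has color $l$, and zero otherwise. Each triple $(\BA,\theta,\Delta_l)$ has the law of $(\BA,\theta,\Delta)$. For $S\subset[L]$, the matrix
$$ \BA_S:=\BA+\BJ_i\sum_{l\in S}\Delta_l $$
is obtained from $\BA$ by resampling those blocks of row $i$ whose color lies in $S$. Almost surely all the $\BA_S-\theta$ are invertible, since $\theta$ is independent of the $\BA_S$ and has no atoms.

Let $\mathcal G$ be the event that $\|\BH(\BA_S,\theta)\|_2\ge C_0/\tau$ for every $S$. Condition on $\theta$, the colors and the other block rows, and apply Lemma \ref{lem:dec} with $Z_l$ the list of blocks of color $l$ in row $i$. Removing the conditioning by Jensen's inequality, we get $\P(\mathcal G)\ge p^{2^L}$.

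Next consider the numbers
$$ m_S:=|\det(\BA_S-\theta)|\;\|\BH(\BA_S,\theta)\|_2. $$
For $S_0\subset[L]$, exchange $x_{ij}$ and $x_j'$ for all $j$ with color in $S_0$. This preserves the joint law and turns $\BA_S$ into $\BA_{S\triangle S_0}$, so it also preserves $\mathcal G$. Thus all sets $S$ are equally likely to maximize $m_S$ on $\mathcal G$. It follows that, with probability at least $2^{-L}p^{2^L}$, the event $\mathcal G$ holds and $m_\emptyset=\max_Sm_S$. In this case, for every $S$,
$$ C_0|\det(\BA_S-\theta)|\le\tau m_S\le\tau m_\emptyset=\tau|\det(\BA-\theta)|\,\|\BH\|_2. $$
On the other hand,
$$ \det(\BA_S-\theta)=\det(\BA-\theta)\det\Big(\BI_d+\sum_{l\in S}\Delta_l\BH\Big). $$
Lemma \ref{lem:cube} with $\BY_l=\Delta_l\BH$ now gives an $l$ with $|\tr(\Delta_l\BH)|\le\tau\|\BH\|_2$. As $\tau\|\BH\|_2\ge C_0\ge1$, this means that $\theta\in\Omega_\tau(\BA,\Delta_l)$. A union bound over $l$ finishes the proof. \qed

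\section{Invertibility of block matrices: proof of Theorem \ref{thm:step2}}\label{sec:step2}

\subsection{Approximate eigenvectors}
The usual proof that eigenvectors with distinct eigenvalues are independent tolerates small errors.

\begin{lemma}\label{lem:eig}
Let $T$ be an operator on a complex Euclidean space with $\|T\|+1\le2^k$. Let $\theta_1,\dots,\theta_k\in[0,1]$ be at mutual distance at least $4^{-k}$, and let $v_1,\dots,v_k$ be unit vectors with $\|(T-\theta_l)v_l\|\le8^{-k^2}/(2k^2)$. Then for all $a_1,\dots,a_k\in\C$,
$$ \max_l|a_l|\le2\cdot8^{k^2}\Big\|\sum_la_lv_l\Big\|. $$
\end{lemma}

\begin{proof}
Consider the Lagrange polynomial $p_j(t):=\prod_{h\ne j}\frac{t-\theta_h}{\theta_j-\theta_h}$. Each factor has norm at most $8^k$ when evaluated at $T$ or at any $\theta_l$. Hence $\|p_j(T)\|\le8^{k^2}$. Replacing $T$ by $\theta_l$ in one factor at a time, we also get
$$ \|p_j(T)v_l-\delta_{jl}v_l\|\le k8^{k^2}\|(T-\theta_l)v_l\|\le\frac1{2k}. $$
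Applying $p_j(T)$ to $v=\sum_la_lv_l$ therefore yields $|a_j|\le8^{k^2}\|v\|+\frac12\max_l|a_l|$ for every $j$.
\end{proof}

\subsection{Reduction to one interval}
Write $\Omega:=\Omega_\tau(\BA,\Delta)$, and divide $[0,1)$ into $2^k$ half-open cells of equal length. Multiply the squares of the inequalities \eqref{eq:Omega} by $|\det(\BA-\theta)|^2$. By Cramer's rule they become sign conditions on two real polynomials in $\theta$ of degree at most $2N$. Mark the real zeros of these polynomials, ignoring one that vanishes identically, and mark the real eigenvalues of $\BA$. At most $5N$ points are marked, and a cell with no marked point either lies in $\Omega$ or misses it. Consequently
$$ \E|\Omega|\le5N2^{-k}+\max_{\text{cells }I}\P(I\subset\Omega). $$

\subsection{The estimate for one interval}
Fix a cell $I$ with $\P(I\subset\Omega)>0$, and fix points $\theta_1,\dots,\theta_k\in I$ spaced $4^{-k}$ apart. The first condition in \eqref{eq:Omega} does not involve $\Delta$, so it holds throughout $I$. Hence the deterministic unit vectors
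$$ v_l:=\frac{\BH(\BA,\theta_l)}{\|\BH(\BA,\theta_l)\|_2} $$
in the space of $N\times d$ matrices satisfy $\|(\BA-\theta_l)v_l\|_2\le\tau\|\BJ_i\|_2=\sqrt d\,e^{-3k^2}$. Since $e^3>8$, for large $k_0$ we may apply Lemma \ref{lem:eig} with $T$ the left multiplication by $\BA$. Thus the $v_l$ are linearly independent, and every unit vector in their span has coefficients of modulus at most $2\cdot8^{k^2}$.

Let $\Pi$ be the orthogonal projection onto the span of $v_1^*,\dots,v_k^*$, which has rank $k$. If $I\subset\Omega$, then $|\langle\Delta,v_l^*\rangle|=|\tr(\Delta v_l)|\le\tau$ for every $l$, and so
$$ \|\Pi\Delta\|_2\le2k\,8^{k^2}e^{-3k^2}\le ck/\sqrt n. $$
Here $c=c(q,d^2)$ is the constant of Lemma \ref{lem:proj}, and we used that $n\le2^k$ and that $k_0$ is large. That lemma gives $\P(I\subset\Omega)\le e^{-ck}$, which proves Theorem \ref{thm:step2}. \qed

\section{Universality of random block matrices: proof of Theorem \ref{thm:main}}\label{sec:univ}

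We follow the plan of Tao and Vu \cite{TV2}. Let $\BG_n$ satisfy condition {\bf C0} with iid circularly symmetric complex Gaussian entries of variance $1/d$, and put
$$ \BA_n:=\tfrac1{\sqrt n}(\BX_n+\BN_n),\qquad\BA_n':=\tfrac1{\sqrt n}\BG_n. $$
By Theorem \ref{thm:ginibre}, $\mu_{\BA_n'}\to\mu_{\mathrm{circ}}$ almost surely. By the strong law of large numbers, almost surely
\begin{equation}\label{eq:hs}
\|\BX_n\|_2+\|\BG_n\|_2+\|\BN_n\|_2=O(n).
\end{equation}
We will compare the potential $U_n(z):=\frac1N\log|\det(\BA_n-z)|$ with the potential $U_n'$ defined in the same way from $\BA_n'$. The comparison passes through the regularized determinant
$$ F_t(\BB):=\log\det(t\BI+\BB^*\BB),\qquad t>0. $$

\subsection{Small singular values}
For the intermediate singular values we discard a few rows and bound distances, as in \cite{TV2}. Lemma \ref{lem:proj} takes the place of Talagrand's inequality.

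\begin{lemma}\label{lem:inter}
There is $c>0$ such that for each $z\in\C$, almost surely for all large $n$,
$$ \sigma_{N-j}(\BA_n-z)\ge c(j/N)^{3/2}\qquad\text{for all }\sqrt n\le j<N. $$
\end{lemma}

\begin{proof}
Let $\BR_1,\dots,\BR_n$ be the block rows of $\BB:=\sqrt n(\BA_n-z)$. Given $j$, put $r:=\lfloor j/(2d)\rfloor$. For $i\le n-r$, let $\Pi_i$ be the projection, acting on row vectors, onto the orthogonal complement of the rows of all $\BR_h$ with $h\le n-r$ and $h\ne i$. It has rank at least $r$ and is independent of $\BR_i$. By Lemmas \ref{lem:spread} and \ref{lem:proj}, there is $c_1>0$ such that each unit vector $u\in\C^d$ satisfies $\|u^*\BR_i\Pi_i\|\ge c_1r/\sqrt n$ with probability at least $1-e^{-c_1r}$.

Take a union bound over $j$, $i$ and an $n^{-3}$-net of the unit sphere of $\C^d$ with $n^{O(1)}$ points. Since $r\ge\sqrt n/(4d)$ for large $n$, the failure probabilities are summable. Also $\|\BR_i\|=O(n)$ by \eqref{eq:hs}. So almost surely, for all large $n$ and all $j$ and $i$,
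$$ \|u^*\BR_i\Pi_i\|\ge\frac{c_1r}{2\sqrt n}\|u\|\qquad\text{for every }u\in\C^d. $$

The last $j+1$ left singular vectors of $\BB$ span a space on which $\|y^*\BB\|\le\sigma_{N-j}(\BB)\|y\|$. The vectors $y=(y_1,\dots,y_n)\in(\C^d)^n$ in this space whose last $r$ components vanish form a subspace of dimension at least $dr$. By Fact \ref{fact:coord}, it contains a unit vector with $\|y_i\|\ge\sqrt{r/n}$ for some $i\le n-r$. Then
$$ \sigma_{N-j}(\BB)\ge\|y^*\BB\,\Pi_i\|=\|y_i^*\BR_i\Pi_i\|\ge\frac{c_1r^{3/2}}{2n}, $$
and it remains to divide by $\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:reg}
For almost every $z\in\C$, almost surely
$$ \lim_{t\downarrow0}\limsup_{n\to\infty}\Big|\frac1NF_t(\BA_n-z)-2U_n(z)\Big|=0. $$
The same holds for $\BA_n'$ and $U_n'$.
\end{lemma}

\begin{proof}
Let $p_n(z)$ be the probability that $\sigma_N(\BX_n+\BN_n-\sqrt nz)\le e^{-\log^5n}$. Fix $R>0$ and apply Theorem \ref{thm:lsv} with $\BM=\BN_n-\sqrt nz$ and $\alpha=2$. For large $n$, translation invariance of area gives
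$$ \int_{|z|\le R}p_n(z)\,d^2z\le\int_{|z|\le R+1}\int_0^1p_n\Big(z+\frac\theta{\sqrt n}\Big)\,d\theta\,d^2z\le\pi(R+1)^2e^{-c\log^2n}. $$
Hence $\sum_np_n(z)<\infty$ for almost every $z$. For such $z$, almost surely $\sigma_N(\BA_n-z)\ge n^{-1/2}e^{-\log^5n}$ for all large $n$. Use this bound for $j<\sqrt n$ and Lemma \ref{lem:inter} for the other $j$. For $0<t\le1$ we obtain
\begin{align*}
0\le\frac1NF_t(\BA_n-z)-2U_n(z)&=\frac1N\sum_{j=0}^{N-1}\log\Big(1+\frac t{\sigma_{N-j}(\BA_n-z)^2}\Big)\\
&\le O\Big(\frac{\log^5n}{\sqrt n}\Big)+\int_0^1\log\Big(1+\frac t{c^2s^3}\Big)\,ds.
\end{align*}
The integral tends to $0$ with $t$ by dominated convergence. The matrices $\BA_n'$ are a special case of the matrices $\BA_n$.
\end{proof}

\subsection{Comparison with the Gaussian ensemble}
We use the standard rank and martingale arguments (see \cite{BC}), followed by Lindeberg's replacement method (see \cite{C}) applied to whole block rows. No rate of convergence is needed, and we do not compute the limit.

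\begin{lemma}\label{lem:compare}
For each $z\in\C$ and $t>0$, almost surely $F_t(\BA_n-z)-F_t(\BA_n'-z)=o(n)$.
\end{lemma}

\begin{proof}
Implied constants may depend on $z$ and $t$.

\emph{Removing $\BN_n$.} If $\BB_1-\BB_2$ has rank $r$, then $\sigma_{j+r}(\BB_1)\le\sigma_j(\BB_2)$. On $[0,\infty)$ the function $\log(1+s^2/t)$ is nonnegative, increasing and at most $s/\sqrt t$. Therefore
$$ F_t(\BB_1)-F_t(\BB_2)\le\sum_{j\le r}\frac{\sigma_j(\BB_1)}{\sqrt t}\le\sqrt{r/t}\;\|\BB_1\|_2, $$
and likewise with $\BB_1$ and $\BB_2$ exchanged. By \eqref{eq:hs} and the rank hypothesis, deleting $\BN_n$ changes $F_t(\BA_n-z)$ by $o(n)$. So we assume that $\BN_n=0$.

\emph{Concentration.} If $\BB$ has block rows $\BR_1,\dots,\BR_n$, then for each $i$,
\begin{equation}\label{eq:row}
F_t(\BB)=-\log\det\BQ+\log\det(\BI_d+\BR_i\BQ\BR_i^*),\qquad\BQ:=\Big(t\BI+\sum_{h\ne i}\BR_h^*\BR_h\Big)^{-1}.
\end{equation}
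The matrix $\BQ$ is positive definite, has norm at most $1/t$, and does not involve $\BR_i$. Take $\BB=\BA_n-z$. The second term in \eqref{eq:row} lies between $0$ and $d\log(1+\|\BR_i\|_2^2/t)$. As $\E\|\BR_i\|_2^2=O(1)$, its fourth moment is $O(1)$.

Expose the block rows one by one, and let $D_1,\dots,D_n$ be the martingale differences of $F_t(\BB)$. The first term in \eqref{eq:row} does not contribute to $D_i$, so $\E D_i^4=O(1)$. Burkholder's inequality \cite{Bu} states that $\E(\sum_iD_i)^4\le C\,\E(\sum_iD_i^2)^2$ with $C$ absolute, and here the right side is $O(n^2)$. By Markov's inequality and the Borel-Cantelli lemma, $F_t(\BB)-\E F_t(\BB)=o(n)$ almost surely. The same applies to $\BA_n'-z$.

\emph{Expectations.} Let $\BR=n^{-1/2}x-z\BJ_i^*$, where $x=(x_1,\dots,x_n)$ is a row of iid copies of $\xi$. Let $\BQ=(\BQ_{jl})_{j,l=1}^n$ be deterministic and positive definite, with $\|\BQ\|\le1/t$. Then
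$$ \BR\BQ\BR^*=|z|^2\BQ_{ii}-\frac{\bar z\,x\BQ\BJ_i+z\,\BJ_i^*\BQ x^*}{\sqrt n}+\frac1n\sum_{j\ne l}x_j\BQ_{jl}x_l^*+\frac1n\sum_jx_j\BQ_{jj}x_j^*. $$
The second term has mean square $O(\|\BQ\BJ_i\|_2^2/n)=O(1/n)$. The third has mean square $O(\|\BQ\|_2^2/n^2)=O(1/n)$, because summands with different sets $\{j,l\}$ are orthogonal. The fourth has mean $\frac1N(\tr\BQ)\BI_d$ by \eqref{eq:cov}. Split its summands according to whether $\|x_j\|_2\le n^{1/4}$. The bounded part has variance $O(n^{-1/2})$, and the rest has expected norm $O(\E\|\xi\|_2^2\mathbf 1_{\{\|\xi\|_2>n^{1/4}\}})=o(1)$. The function $\BY\mapsto\log\det(\BI_d+\BY)$ is Lipschitz on positive semidefinite matrices, so
$$ \E\log\det(\BI_d+\BR\BQ\BR^*)=\log\det\Big(\BI_d+|z|^2\BQ_{ii}+\frac{\tr\BQ}N\BI_d\Big)+o(1), $$
uniformly in $\BQ$ and $i$. The main term is the same for Gaussian blocks.

To compare expectations we may take $\BX_n$ and $\BG_n$ independent. Replace the block rows of $\BA_n-z$ by those of $\BA_n'-z$ one at a time. By \eqref{eq:row} and the last display, applied conditionally on the other rows, each of the $n$ replacements changes $\E F_t$ by $o(1)$, uniformly. The total change is $o(n)$.
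\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
What remains is the replacement principle of \cite{TV2}, whose short proof we include. Apply Lemma \ref{lem:compare} with $t=1,\frac12,\frac13,\dots$, together with Lemma \ref{lem:reg}. For almost every $z$, we find that $U_n(z)-U_n'(z)\to0$ almost surely. By Fubini's theorem, almost surely this convergence holds for almost every $z$. Fix such an outcome for which, in addition, \eqref{eq:hs} holds and $\mu_{\BA_n'}\to\mu_{\mathrm{circ}}$.

Let $\varphi$ be a smooth function on $\C$ with compact support $K$. For all $\lambda\in\C$ we have $\int_K\log^2|\lambda-z|\,d^2z\le C_K(1+|\lambda|^2)$. By Cauchy-Schwarz and Schur's inequality $\sum_j|\lambda_j(\BA_n)|^2\le\|\BA_n\|_2^2$,
$$ \int_KU_n(z)^2\,d^2z\le C_K\Big(1+\frac1N\|\BA_n\|_2^2\Big)=O(1), $$
and likewise for $U_n'$. So the functions $U_n-U_n'$ are uniformly integrable on $K$, and they tend to $0$ in $L^1(K)$. Since $\frac1{2\pi}\log|z|$ is the fundamental solution of the Laplacian,
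$$ \int\varphi\,d\mu_{\BA_n}-\int\varphi\,d\mu_{\BA_n'}=\frac1{2\pi}\int_K(U_n-U_n')\,\nabla^2\varphi\;d^2z\longrightarrow0. $$
Thus $\mu_{\BA_n}\to\mu_{\mathrm{circ}}$ vaguely. The limit is a probability measure, so the convergence is weak. \qed

\end{document}
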